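\documentclass{article}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathbf}
\newcommand{\ld}{\backslash}
\newcommand{\rn}{{\sim}}
\newcommand{\mn}{{-}}
\newcommand{\dm}{{\diamond}}
\newcommand{\cnx}{\Rightarrow}
\newcommand{\cnxm}{\Rightarrow_{\wedge}}
\newcommand{\cnxp}{\Rightarrow_{\circ}}
\newcommand{\res}{\rightharpoonup}
\newcommand{\bic}{\Leftrightarrow}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\GL}{\mathsf{G}_{\backslash}}
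\newcommand{\GR}{\mathsf{G}_{/}}
\newcommand{\GB}[1]{\mathbf{G}_{#1}(\mathsf{BA})}
\newcommand{\FL}{\mathsf{FL}}
\newcommand{\FLe}{\mathsf{FL}_{\mathsf{e}}}
\newcommand{\FLeA}{FL${}_{\mathrm{e}}$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lg}{\mathbf{L}}
\newcommand{\seq}{\blacktriangleright}

\title{Connexive implications without exchange\\ and without bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fazio and St.~John proved that, on commutative FL-algebras, the arrow $(x\to y)\wedge(y\to\neg\neg x)$ satisfies the connexive theses exactly in the Glivenko variety of Boolean algebras. They proved the same for $(x\to y)\cdot(y\to\neg\neg x)$ assuming $x\leq\neg\neg1$. We remove commutativity from the first result and the bound from the second. On arbitrary FL-algebras, every reading of either Boethius thesis for the first arrow defines one of two varieties, and the Glivenko variety is their intersection, properly contained in each. For the second arrow we characterize all commutative models, in terms of groups and Boolean algebras. It follows that a logic with exchange has the Glivenko property if and only if it proves Boethius' thesis for this arrow and is not contained in Abelian logic. We also give cut-free calculi for the Glivenko logics and show that these logics are PSPACE-complete.
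\end{abstract}

\section{Introduction}
A logic is \emph{connexive} when it proves the theses of Table~\ref{tab} for some negation $\neg$ and some non-symmetric implication $\cnx$. None of them holds for material implication; see \cite{Wansing} for their history and motivation.

\begin{table}[ht]
\centering
\begin{tabular}{c|ll}
Aristotle & (AT) & $\neg(x\cnx\neg x)$\\
 & (AT$'$) & $\neg(\neg x\cnx x)$\\ \hline
Boethius & (BT) & $(x\cnx y)\cnx\neg(x\cnx\neg y)$\\
 & (BT$'$) & $(x\cnx\neg y)\cnx\neg(x\cnx y)$
\end{tabular}
\caption{The connexive theses}\label{tab}
\end{table}

Fazio, Ledda and Paoli \cite{FLP} showed that a connexive implication is definable in intuitionistic logic (see \cite{CS} for later work on connexive semi-Heyting algebras). Fazio and St.~John \cite{FS} carried their definition over to substructural logics with exchange, where it splits in two:
\[
x\cnxm y:=(x\to y)\wedge(y\to\neg\neg x),\qquad x\cnxp y:=(x\to y)\cdot(y\to\neg\neg x).
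\]
Their main theorem concerns $\GB{\FLe}$, the largest variety of \FLeA-algebras with the Glivenko property relative to Boolean algebras \cite{GO}. It says that an \FLeA-algebra satisfies a Boethius thesis for $\cnxm$ iff it satisfies all four theses, iff it lies in $\GB{\FLe}$. The same holds for $\cnxp$ on algebras satisfying $x\leq\neg\neg1$. In \cite[\S5]{FS} they suggest that these results may extend to the non-commutative case, and they ask for cut-free calculi for the Glivenko logics. We know of no later work on these questions.

Our first result removes commutativity. There are now two residuals and two negations, and each Boethius thesis for $\cnxm$ has $64$ readings. We show that only the residual in the first conjunct matters. Every reading forces the two negations to coincide, and defines one of two varieties $\GL$ and $\GR$ (Theorem~\ref{thm:meet}). The Glivenko variety is $\GL\cap\GR$, and a four-element chain separates $\GL$ from $\GR$. So the literal extension of the theorem of \cite{FS} is false, and these two varieties give its correct form.

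Our second result removes the bound $x\leq\neg\neg1$. We characterize the \FLeA-algebras on which $\cnxp$ satisfies the theses (Theorem~\ref{thm:prod}). Their regular elements fall into blocks, each of which is, as a monoid, the product of a group and a Boolean algebra. We deduce that the integers are the only obstruction to the Glivenko property: a variety satisfying Boethius' thesis for $\cnxp$ either lies in $\GB{\FLe}$ or contains the ordered group $\Z$ (Theorem~\ref{thm:Z}). This is the weakest possible replacement for the bound. For $\cnxp$ without exchange our result is partial, covering cyclic algebras with a greatest element (Proposition~\ref{prop:top}).

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and introduces $\GL$ and $\GR$. Section~\ref{sec:meet} treats $\cnxm$ on FL-algebras, and Section~\ref{sec:prod} treats $\cnxp$ on \FLeA-algebras. Section~\ref{sec:logic} states the results for logics and supplies the calculi. Section~\ref{sec:end} records what remains open.

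\section{Basic notions and preliminary results}\label{sec:prelim}
Standard facts on residuated lattices and their logics can be found in \cite{GJKO}.

\subsection{Residuated structures}
An \emph{FL-algebra} $\m A$ is a lattice with a monoid structure $(\cdot,1)$, a constant $0$, and operations $\ld,/$ such that
\[
xy\leq z\iff y\leq x\ld z\iff x\leq z/y .
\]
It is \emph{integral} if $1$ is its greatest element. It is an \emph{\FLeA-algebra} if it is commutative, and then both residuals are written $\to$. By $\Z(0)$ we denote the \FLeA-algebra of the integers under addition, with both constants interpreted as zero.

The two \emph{negations} are $\rn x:=x\ld0$ and $\mn x:=0/x$. They satisfy $y\leq\rn x\iff x\leq\mn y$. Hence $\rho:=\rn\mn$ and $\lambda:=\mn\rn$ are closure operators, whose fixed points are the elements of the form $\rn x$ and $\mn x$, respectively. Both fix $0=\rn1=\mn1$.

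The algebra is \emph{cyclic} if $\rn=\mn$, and we then write $\neg$ for both. Each of the following, if true for all $x$, says that $uv\leq0$ implies $vu\leq0$, and so is equivalent to cyclicity:
\begin{equation}\label{cyc}
\rn x\leq\mn x,\qquad \mn x\leq\rn x,\qquad x\leq\rn\rn x,\qquad x\leq\mn\mn x .
\end{equation}
On a cyclic algebra $\dm:=\neg\neg$ is a \emph{nucleus}, that is, a closure operator with $\dm x\cdot\dm y\leq\dm(xy)$. Its image is a cyclic FL-algebra $\dm\m A$ with unit $\dm1$, product $\dm(xy)$, join $\dm(x\vee y)$, and the other operations inherited from $\m A$. This algebra is \emph{involutive}: it satisfies $\neg\neg x=x$. Moreover $x\ld\dm y=\dm x\ld\dm y\in\dm A$, and likewise for $/$.

Suppose that $\m A$ has a greatest element $\top$. Call $x$ a \emph{left ideal} if $\top x\leq x$, a \emph{right ideal} if $x\top\leq x$, and an \emph{ideal} if it is both. The element $x\ld y$ is a left ideal if $x$ is a right ideal, and it is a right ideal if $y$ is one. The mirror statements hold for $/$. The phrase ``$0$ is an ideal'' includes the existence of $\top$, and is equivalent to $\rn0=\mn0=\top$. For cyclic $\m A$ it is equivalent to the identity $x\leq\dm1$, and it makes every element of $\dm A$ an ideal.

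\subsection{Boolean algebras and their Glivenko varieties}
We regard Boolean algebras as a variety $\BA$ of FL-algebras.

\begin{proposition}\label{prop:bool}
A cyclic, involutive, integral FL-algebra in which $c^2\leq0$ implies $c\leq0$ is Boolean.
\end{proposition}
\begin{proof}
For $c=x\cdot\neg(x^2)$, integrality gives $c^2\leq x^2\cdot\neg(x^2)\leq0$. So $c\leq0$, that is, $x\leq x^2$. With integrality this gives $xy=x\wedge y$, so the algebra is an involutive Heyting algebra.
\end{proof}

The \emph{Glivenko variety} $\GB{\FL}$ is axiomatized by the identities $\rn s\approx\rn t$, where $s\approx t$ ranges over the identities of $\BA$ (see \cite{GO}). For a variety $\V$ we put $\GB{\V}:=\GB{\FL}\cap\V$.

\begin{definition}
The variety $\GL$ consists of the cyclic FL-algebras $\m A$ such that $\dm\m A$ is Boolean and $1\leq\dm(\dm x\ld x)$ for all $x$. The variety $\GR$ is defined in the same way with $1\leq\dm(x/\dm x)$.
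\end{definition}

The next lemma adapts a commutative argument from \cite[\S2.3]{FS}.

\begin{lemma}\label{lem:hom}
If $\m A\in\GL$, then $\dm\colon\m A\to\dm\m A$ preserves every operation except possibly $/$. Moreover, $\GL\cap\GR=\GB{\FL}$.
\end{lemma}
\begin{proof}
Products, joins and constants are preserved because $\dm$ is a nucleus. Applying $\dm$ to
\[
(x\ld\dm y)(\dm y\ld y)\leq x\ld y\leq x\ld\dm y
\]
shows that $\ld$ is preserved. Let $c=\top\ld1$, where $\top=\dm1$. Then $\dm c=\top$, $c\leq1$, and $uc\leq1$ for all $u$. Hence $xcyc\leq x\wedge y$, and so $\dm x\wedge\dm y=\dm(xcyc)\leq\dm(x\wedge y)$. The reverse inequality is clear.

By symmetry, on a member of $\GL\cap\GR$ the map $\dm$ is a homomorphism onto a Boolean algebra, so that member lies in $\GB{\FL}$. Conversely, $\rn(xy)\approx\rn(yx)$ gives cyclicity. The remaining conditions follow from the Boolean identities $x\vee1\approx1$, $x^2\approx x$ and $\dm x\ld x\approx1\approx x/\dm x$.
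\end{proof}

\begin{example}\label{ex:four}
Take the chain $0<a<1<\top$, with $0$ absorbing, $1$ the unit, and $xy=y$ for $x,y\in\{a,\top\}$. This product is associative and monotone, hence residuated. There are no zero divisors, so the algebra is cyclic and $\dm A=\{0,\top\}$. For $x\neq0$ we have $\dm x\ld x=\top\ld x\geq a$, so the algebra is in $\GL$. It is not in $\GR$, because $1/\top=0$.
\end{example}

\section{Connexive FL-algebras}\label{sec:meet}

\subsection{Connexive principles in FL-algebras}
A thesis $\varphi$ \emph{holds} in $\m A$ if $\m A\models1\leq\varphi$. As in \cite{FS}, an arrow is \emph{proto-connexive} on $\m A$ if all four theses hold.

Let $y\res z$ stand for one of $y\ld z$ and $z/y$. Let $\neg_1,\dots,\neg_4\in\{\rn,\mn\}$ be arbitrary, and put $\delta:=\neg_3\neg_4$. A \emph{$\ld$-arrow} is an operation
\[
x\cnx y:=(x\ld y)*(y\res\delta x),
\]
where $*$ is $\wedge$ (a \emph{meet} arrow) or the product in either order. The \emph{$/$-arrows} have $y/x$ in place of $x\ld y$. Reversing the product of $\m A$ exchanges the two kinds, so we only treat $\ld$-arrows. In (BT) and (BT$'$) we read the outer negation as $\neg_1$ and the inner one as $\neg_2$.

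We begin with the case to which everything will be reduced. Here the argument follows \cite[\S3.3]{FS}.

\begin{lemma}\label{lem:base}
Let $\m A$ be cyclic, let $0$ be an ideal, and let $\cnx$ be a $\ld$-arrow. If \emph{(BT)} or \emph{(BT$'$)} holds, then $\m A\in\GL$. Conversely, every $\ld$-arrow is proto-connexive on every member of $\GL$.
\end{lemma}
\begin{proof}
For $b\in\dm A$, both $a\ld b$ and $b\res\dm a$ lie in $\dm A$, so they are ideals. Hence $1\leq a\cnx b$ iff both are above $1$, iff $\dm a=b$. Thus each of (BT) and (BT$'$) is equivalent to
\begin{equation}\label{P}
\dm(x\cnx y)=\neg(x\cnx\neg y).
\end{equation}
Assume \eqref{P}. Since $1\leq x\cnx x$, we get $x\cnx\neg x\leq0$. If $c^2\leq0$, then $c\ld\neg c=\top$ and $c\leq\neg c\res\dm c$, so $c\leq c\cnx\neg c\leq0$. By Proposition~\ref{prop:bool}, $\dm\m A$ is Boolean. For $x=\dm y$ we have $y\res\dm x=\top$, and \eqref{P} becomes $\dm(\dm y\ld y)=\neg(x\cnx\neg x)=\top$.

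Conversely, let $\m A\in\GL$. By Lemma~\ref{lem:hom}, $\dm(x\cnx y)$ is the Boolean biconditional of $\dm x$ and $\dm y$. This gives \eqref{P}, (AT) and (AT$'$).
\end{proof}

\subsection{Characterizing connexivity for meet arrows}
In the next three lemmas $\m A$ is an arbitrary FL-algebra and $\cnx$ is a meet $\ld$-arrow. Then $1\leq a\cnx b$ iff $a\leq b\leq\delta a$, so (BT) and (BT$'$) read as follows:
\begin{gather}
x\cnx y\ \leq\ \neg_1(x\cnx\neg_2y)\ \leq\ \delta(x\cnx y),\tag{B}\label{B}\\
x\cnx\neg_2y\ \leq\ \neg_1(x\cnx y)\ \leq\ \delta(x\cnx\neg_2y).\tag{B$'$}\label{B'}
\end{gather}
The map $\delta$ is monotone, but it need not be increasing. Put $t:=\delta1=\neg_30$. Since $1\cnx y=y\wedge(y\res t)$, we have $1\cnx y\leq y$ always, $1\cnx y\leq t$ if $y\geq1$, and $1\cnx y=y$ if $t$ is the greatest element.

\begin{lemma}\label{lem:top}
If \eqref{B} or \eqref{B'} holds, then $\m A$ has a greatest element $\top$, and $\delta\top=\top$. Moreover, \eqref{B} implies $\neg_1t\leq\neg_3\top$, and \eqref{B'} implies $\delta t=\top$.
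\end{lemma}
\begin{proof}
Let $w\in A$. Take $y=0\wedge\rn w\wedge\mn w$. Then both negations of $y$ are above $1$ and above $w$. If \eqref{B'} holds, then
\[
w\leq\neg_1y\leq\neg_1(1\cnx y)\leq\delta(1\cnx\neg_2y)\leq\delta t .
\]
So $\delta t$ is the greatest element, and $\delta\top=\top$ by monotonicity. If \eqref{B} holds, then
\[
\neg_1t\leq\neg_1(1\cnx\neg_2y)\leq\delta(1\cnx y)\leq\delta y\leq\neg_3w .
\]
So every $w$ lies below a fixed negation of $\neg_1t$. Hence $\top$ exists and $\neg_1t\leq\neg_3\top$. The element $o=(\top\ld0)/\top$ is an ideal below $0$, so it lies below every $\rn u$ and every $\mn u$. Thus $o\leq\delta o$ and $o\cnx o=\top$, and \eqref{B} gives $\top\leq\delta\top$.
\end{proof}

\begin{lemma}\label{lem:ideal}
If \eqref{B} or \eqref{B'} holds, then $0$ is an ideal.
\end{lemma}
\begin{proof}
Put $n=\rn\top$ and $m=\mn\top$. Then $0$ is a left ideal iff $0\leq n$ iff $\mn0=\top$, and a right ideal iff $0\leq m$ iff $\rn0=\top$. Note that $\mn n=\top$. By Lemma~\ref{lem:top}, $\top\cnx y=\top\ld y$.

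Assume \eqref{B}. At $x=\top$ it gives
\begin{equation}\label{star}
\top\ld y\leq\neg_1(\top\ld\neg_2y)\leq\delta(\top\ld y)\leq\delta y .
\end{equation}
We distinguish three cases, according to which of the symbols $\neg_i$ agree.

\emph{Case 1: $\neg_1\neq\neg_3$.} Then $0=\neg_1t\leq\neg_3\top$, so $\neg_10=\top$. At $x=y=1$, \eqref{B} gives $\neg_10\leq\delta1=\neg_30$. So both negations of $0$ equal $\top$.

\emph{Case 2: $\neg_1=\neg_3$ and $\neg_2=\neg_4\neq\neg_1$.} Then $\delta=\neg_1\neg_2$ is $\lambda$ or $\rho$. Suppose $\delta=\lambda$. Since $\top\ld\rn y=\rn(y\top)$, \eqref{star} yields $y\top\leq\lambda y$. Taking $y=1$ and $y=0$ gives $\mn0=\top$ and $0\top\leq0$. Suppose $\delta=\rho$. At $y=0$, \eqref{star} gives $0=\rho0\leq\rn(\top\ld\mn0)\leq\rho n=n$. At $x=1$, $y=\top$, \eqref{B} gives
\[
\top=\rho\top\leq\rn(1\cnx\mn\top)\leq\rho(1\cnx\top)\leq\rho t=\rn0 .
\]

\emph{Case 3: $\neg_1=\neg_3$, and one of $\neg_2,\neg_4$ is also this symbol.} We claim that $\neg_1n=\top$. This is clear if $\neg_1=\mn$. If $\neg_1=\neg_4=\rn$, it is the equation $\delta\top=\top$. If $\neg_1=\neg_2=\rn$, it is \eqref{star} at $y=\top$. Now \eqref{star} at $y=1$ gives $t=\top$, so \eqref{B} at $x=1$ reads $y\leq\neg_1\neg_2y\leq\delta y$. In particular $y\leq\neg_1\neg_1y$, so $\m A$ is cyclic by \eqref{cyc}. As $\neg_30=\top$, we are done.

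Now assume \eqref{B'}. At $x=\top$, $y=1$ it gives $0\leq\neg_1(\top\ld1)\leq\delta n$. We consider the four values of $\delta$.

If $\delta=\rn\rn$, then $\rn n=\delta\top=\top$. So $n\top\leq0$ and $0\leq\delta n=n$, as required. If $\delta=\mn\mn$, then $\mn m=\delta\top=\top$. So $\top m\leq0$ and $0\leq\delta n=m$, as required. If $\delta=\rho$, then $\rn0=t=\delta t=\top$ and $0\leq\rho n=n$.

Finally let $\delta=\lambda$. Then $\mn0=t=\delta t=\top$. So $n=0$, and $m$ is an ideal with $\lambda m=m$ and $\neg_2m=\top$. It remains to show that $0\leq m$. If $\neg_1=\rn$, take $x=y=m$. Since $m\cnx m=\top$ and $m\cnx\top=m$, \eqref{B'} gives $0=\rn\top\leq m$. If $\neg_1=\mn$, take $(x,y)=(m,0)$ when $\res$ is $\ld$, and $(x,y)=(0,m)$ when $\res$ is $/$. In both cases $x\cnx y\leq0\ld m$ and $x\cnx\neg_2y\leq m$. Since $0(0\ld m)\leq m\leq0$, we obtain
\[
0\leq\mn(0\ld m)\leq\mn(x\cnx y)\leq\lambda(x\cnx\neg_2y)\leq m.\qedhere
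\]
\end{proof}

\begin{lemma}\label{lem:cyclic}
If \eqref{B} or \eqref{B'} holds, then $\m A$ is cyclic.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ideal}, $1\cnx y=y$, and every $\rn u$ and $\mn u$ is above $0$. Also $\rn u$ is a right ideal and $\mn u$ is a left ideal.

Assume \eqref{B}. At $x=1$ it reads $y\leq\neg_1\neg_2y\leq\delta y$. If $\neg_1=\neg_2$, we are done by \eqref{cyc}. Otherwise, let $c^2\leq0$. As $1\leq c\cnx c$, \eqref{B} gives $c\cnx\neg_2c\leq0$. One of the products $c\cdot\neg_2c$ and $\neg_2c\cdot c$ is below $0$. The other is below $\neg_1\neg_2c$, because $\rn c\cdot c\cdot\rn c\leq0$ and $\mn c\cdot c\cdot\mn c\leq0$. So both are below $\delta c$, whence $c\leq\neg_2c\res\delta c$. Also $c\leq c\ld\neg_2c$. Therefore $c\leq c\cnx\neg_2c\leq0$. Now $uv\leq0$ implies $(vu)^2\leq v0u\leq0$, and hence $vu\leq0$.

Assume \eqref{B'}. At $x=1$ it reads $\neg_2y\leq\neg_1y\leq\delta\neg_2y$. By \eqref{cyc} we may suppose that $\neg_1$ and $\neg_2$ are the same symbol $\nu$. Let $I$ be an ideal with $I^2\leq0$. Since $1\leq\nu I\cnx\nu I$, \eqref{B'} at $x=\nu I$, $y=I$ gives $\nu I\cnx I\leq0$. But $I\leq\nu I\ld I$ and $I\leq I\res\delta\nu I$, so $I\leq0$.

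For an ideal $J$, the products $\rn J\cdot J$ and $J\cdot\mn J$ are ideals with square below $0$, so they are below $0$. Hence $\rn J=\mn J$. Call this ideal $J^\perp$, and note that $\delta(J^\perp)=J^\perp$.

Suppose $\nu=\rn$. For $J=\top y\top$ we have $\top\ld\rn y=J^\perp$. So \eqref{B'} at $x=\top$ gives
\[
\rn y\leq\rn(\top\ld y)\leq\delta(J^\perp)=\mn J\leq\mn y .
\]

Suppose $\nu=\mn$. Put $D=x\cnx\top=\top\res\delta x$, and note that $x\cnx0=\rn x$. At $y=\top$ and $y=0$, \eqref{B'} gives $\rn x\leq\mn D$ and $x\leq\mn\rn x\leq\delta D$. We check that $\delta D=D$. If $\delta=\rho$, then $D$ has the form $\rn u$, because $\top\ld\rn w=\rn(w\top)$ and $\rn w/\top=\rn w$. The case $\delta=\lambda$ is the mirror image. If $\delta=\rn\rn$, then $\delta x=J^\perp$ for the ideal $J=\top\cdot\rn x$, and so $D=J^\perp$. The case $\delta=\mn\mn$ is again the mirror image. Thus $x\leq D$, and $\rn x\leq\mn D\leq\mn x$.
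\end{proof}

Lemmas~\ref{lem:base}, \ref{lem:ideal} and~\ref{lem:cyclic} combine to give the first characterization.

\begin{theorem}\label{thm:meet}
Let $\m A$ be an FL-algebra, $\cnx$ a meet $\ld$-arrow, and $\neg_1,\neg_2\in\{\rn,\mn\}$. The following are equivalent:
\begin{enumerate}
\item $\m A\models1\leq(x\cnx y)\cnx\neg_1(x\cnx\neg_2y)$.
\item $\m A\models1\leq(x\cnx\neg_2y)\cnx\neg_1(x\cnx y)$.
\item $\m A$ is cyclic and every $\ld$-arrow is proto-connexive on $\m A$.
\item $\m A\in\GL$.
\end{enumerate}
The same holds for $/$-arrows and $\GR$.
\end{theorem}

For commutative $\m A$ this is the characterization of \cite{FS}. In general, Example~\ref{ex:four} shows that (4) cannot be replaced by $\m A\in\GB{\FL}$.

\begin{corollary}\label{cor:sym}
A meet $\ld$-arrow is symmetric on $\m A\in\GL$ iff $\m A$ is Boolean.
\end{corollary}
\begin{proof}
Symmetry gives $y=1\cnx y=y\cnx1=(y\ld1)\wedge\dm y$. At $y=\top$ this shows that $\top=1$, and then it reads $y=\dm y$. The converse is clear.
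\end{proof}

For the product, the bound $x\leq\dm1$ can be weakened to the existence of any greatest element.

\begin{proposition}\label{prop:top}
Let $\m A$ be a cyclic FL-algebra with a greatest element, and let $x\cnx y=(x\ld y)(y\ld\dm x)$. Then each of \emph{(BT)} and \emph{(BT$'$)} is equivalent to $\m A\in\GL$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:base} it suffices to show that either thesis makes $0$ an ideal. The element $\bot:=\neg\top$ is an ideal, and $\neg\bot=\top$. Either thesis gives $1\leq a\cnx b$ for $a=1\cnx\bot$ and $b=\neg(1\cnx\top)$. Here $\dm a\leq\bot$. Also $1\cnx\top=\top\ld\neg0=\neg(0\top)$, so $b\geq0\top$. Therefore
\[
1\leq\top\cdot(b\ld\dm a)\leq\top\cdot((0\top)\ld\bot)=\top\cdot\neg(\top0\top)=\neg(\top0\top).\qedhere
\]
\end{proof}

\section{The product arrow in the unbounded case}\label{sec:prod}
All algebras in this section are commutative. We will decompose them along the elements $x\to x$. This method is due to earlier work on involutive chains \cite{Jenei}, on idempotent and locally integral involutive structures \cite{JTV,GJS}, and on balanced residuated monoids \cite{BGJPS}.

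\subsection{Locally Boolean algebras}
Put
\[
1_x:=x\to x,\qquad x\bic y:=(x\to y)(y\to x),\qquad x\equiv y\ :\Longleftrightarrow\ 1\leq x\bic y .
\]
The letters $p,q,r$ denote \emph{positive idempotents}, that is, elements with $1\leq p=p^2$. These are exactly the elements $1_x$, and $1_p=p$. The set $pA=\{x:p\leq1_x\}$ is a monoid with unit $p$, and it contains $x\to y$ whenever it contains $x$ or $y$. Let $G_p$ be its group of units. For $g\in G_p$ and $x,y\in pA$, residuation gives
\begin{equation}\label{units}
x\to gy=g(x\to y),\qquad gx\to y=g^{-1}(x\to y).
\end{equation}

\begin{lemma}\label{lem:equiv}
The relation $\equiv$ is an equivalence compatible with $\cdot$ and $\to$. We have $x\equiv y$ iff $y=gx$ for some $g\in G_{1_x}$, and then $1_x=1_y$. In particular, $x\equiv p$ iff $x\in G_p$.
\end{lemma}
\begin{proof}
The first claim follows from the laws $(x\to y)(y\to z)\leq x\to z$, $(x\to y)(u\to v)\leq xu\to yv$ and $(y\to x)(u\to v)\leq(x\to u)\to(y\to v)$. Let $u=x\to y$ and $v=y\to x$ satisfy $1\leq uv$. Then $y\leq uvy\leq ux\leq y$, so $y=ux$, and likewise $x=vy$. Hence $1_x=1_y=:p$. Also $u,v\in pA$ and $p\leq puv=uv\leq p$, so $u\in G_p$. Conversely, $y=gx$ gives $x\bic y\geq gg^{-1}\geq1$.
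\end{proof}

For the rest of this subsection $\m R$ is an involutive \FLeA-algebra, so that $1_{\neg x}=1_x$. Write $x^*:=x\to1$.

\begin{definition}
$\m R$ is \emph{locally Boolean} if it satisfies
\[
\text{(L1)}\quad x^*\equiv1_x\qquad\text{and}\qquad\text{(L2)}\quad x^2\equiv x .
\]
\end{definition}

\begin{lemma}\label{lem:z}
Suppose that $0^*\equiv1$, and put $z:=0\cdot0^*$. Then $z^2=z\leq1$, and $x\mapsto x\to z$ is an involution with $x\to z\equiv\neg x$. Moreover,
\[
x^*=zx\to z,\qquad x^{**}=z\to zx=z\to x,\qquad zx^{**}=zx .
\]
\end{lemma}
\begin{proof}
The element $0^*$ is invertible, so $x\to z=0^*\cdot\neg x$, and this is an involution by \eqref{units}. Since $0^*=\neg(0^2)$, we have $0^2=\neg(0^*)=(0^*)^{-1}0$, whence $z^2=z$. From $1=z\to z$ we get $x^*=zx\to z$, and then $x^{**}=z\to zx$. This equals $z\to x$, because $zx\leq x$ and $z(z\to x)=z^2(z\to x)\leq zx$. The last equation follows from $x^{***}=x^*$.
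\end{proof}

\begin{lemma}\label{lem:structure}
Let $\m R$ satisfy \emph{(L1)}, so that $0^*\equiv1_0=1$. Let $B_p$ be the interval $[zp,p]$.
\begin{enumerate}
\item $B_p=\{x:x^{**}=p\}$, and $1_b=p$ for all $b\in B_p$.
\item $B_p$ is an integral involutive \FLeA-algebra with unit $p$ and zero $zp$. Its negation is $b'=h_p\cdot\neg b$, where $h_p:=\neg p\to p\in G_p$.
\item Each $x$ is uniquely a product $gb$ with $g\in G_{1_x}$ and $b\in B_{1_x}$, and $g=x^{**}$. In particular, equivalent elements of $B_p$ are equal.
\item $\m R$ is locally Boolean iff every $B_p$ is a Boolean algebra.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $p^*\in G_p$, so $p^{**}=pp^*\to1=p^*\to p^*=p$. By Lemma~\ref{lem:z}, $x^{**}=p$ iff $zx=zp$. This implies $zp=zx\leq x\leq x^{**}=p$, and conversely $zp\leq x\leq p$ gives $zx=zp$. For $b\in B_p$ we have $1_b\equiv b^*=p^*\equiv p$, so $1_b=p$.

(2) The interval is closed under products. For $b,c\in B_p$ we have $c\leq b\to c\leq zp\to p=z\to p=p$, so it is closed under $\to$. Since $\neg(zp)\equiv zp\to z=p^*\equiv p$, there is $h\in G_p$ with $zp=h\cdot\neg p$. By \eqref{units}, $b'=b\to zp=h\cdot\neg b$ and $b''=b$. Also $\neg p\to p=h(zp\to p)=h$.

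(3) Let $p=1_x$. Applying (L1) twice gives $x^{**}\in G_p$. For $g\in G_p$ and $y\in pR$ we have $y^*=y\to p^*$, so $(gy)^{**}=gy^{**}$ by \eqref{units}. Existence and uniqueness now follow from (1).

(4) By (3), (L2) holds iff every element of every $B_p$ is idempotent. An idempotent integral involutive \FLeA-algebra is Boolean.
\end{proof}

\begin{lemma}\label{lem:necessary}
If $\m R$ satisfies $x\bic y\equiv\neg(x\bic\neg y)$, then $\m R$ is locally Boolean.
\end{lemma}
\begin{proof}
At $y=1$ the hypothesis reads
\begin{equation}\label{y1}
xx^*\equiv(0\to x)\to x .
\end{equation}
Taking $x=1$ gives $0^{**}\equiv1$, so $0^*=0^{***}\equiv1$. By Lemmas~\ref{lem:equiv} and~\ref{lem:z}, replacing $0$ by $z$ affects neither the hypothesis nor the conclusion. So we assume $0=z$, and \eqref{y1} becomes $xx^*\equiv x^{**}\to x$.

Fix $x$, and put $u=x^{**}$ and $e=1_u$. Then $uu^*\equiv e$ and $u,u^*\in eR$. Hence both $u$ and $u^*=x^*$ lie in $G_e$. It follows that
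\[
ex\equiv xx^*\equiv u\to x\equiv e\to x ,
\]
so $ex=v(e\to x)$ for some $v$. We multiply this equation by $z$. As $zx=zu\in eR$, we have $zex=zx$. Thus $zx\leq e\to x\leq x$, and so $z(e\to x)=zx$. Hence $zx=vzx$, which gives $v\leq1_{zx}=1_{\neg(zx)}=1_{x^*}=e$. Therefore $ex\leq e(e\to x)\leq x$, and $e\leq1_x\leq1_{x^*}=e$. This proves (L1).

Let $b\in B_p$. The hypothesis at $x=y=b$ gives $b\bic b'\equiv\neg p\equiv zp$, so $b\bic b'=zp$ by Lemma~\ref{lem:structure}(3). If $b^2\leq zp$, then $b\to b'=p$, and so $b\leq b'\to b=b\bic b'=zp$. By Proposition~\ref{prop:bool}, $B_p$ is Boolean.
\end{proof}

\subsection{Characterizing connexivity for $\cnxp$}
We now return to arbitrary \FLeA-algebras.

\begin{theorem}\label{thm:prod}
For $\cnxp$ on an \FLeA-algebra $\m A$, each of \emph{(BT)} and \emph{(BT$'$)} is equivalent to the conjunction of the following, where $\equiv$ in \emph{(b)} and \emph{(c)} is computed in $\m A$:
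\begin{itemize}
\item[(a)] $\dm\m A$ is locally Boolean;
\item[(b)] $\neg p\to p\equiv p$ for every $p$ of the form $\neg x\to\neg x$;
\item[(c)] $\neg(x\cnxp y)\equiv\neg(x\cnxp\dm y)$ for all $x,y$.
\end{itemize}
The arrow $\cnxp$ is proto-connexive iff, in addition,
\begin{itemize}
\item[(d)] $\neg x\to\neg x\leq\neg(0\cdot\neg(0^2))$ for all $x$.
\end{itemize}
If $\m A$ is involutive, then \emph{(b)} and \emph{(c)} are redundant.
\end{theorem}
\begin{proof}
Let $\m R=\dm\m A$, and let $\cong$ be the restriction to $R$ of the relation $\equiv$ of $\m A$. It is compatible with the product and residual of $\m R$, and it is contained in the relation $\equiv$ of $\m R$. For $b\in R$ we have $1\leq a\cnxp b$ iff $\dm a\cong b$. So (BT) says that $\dm(x\cnxp y)\cong\neg(x\cnxp\neg y)$, and negating both sides gives (BT$'$). The right side depends only on $\dm x$ and $\dm y$. Hence (BT) is the conjunction of (c) and
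\begin{equation}\label{reg}
x\bic y\cong\neg(x\bic\neg y)\qquad(x,y\in R).
\end{equation}
In \eqref{reg}, and until further notice, operations are those of $\m R$. The elements $p$ in (b) are the positive idempotents of $\m R$.

Assume \eqref{reg}. Lemma~\ref{lem:necessary} gives (a). At $x=y=p$ we get $p\cong\neg(\neg p\cdot h_p)=h_p^{-1}$, so $h_p\cong p$. This is (b).

Assume (a) and (b). Then $\neg b\cong b'$ for $b\in B_p$, for every $p$. Write $x=gb$ and $y=fc$ as in Lemma~\ref{lem:structure}(3), with $p=1_x$, $q=1_y$ and $r=pq$. Multiplication by $r$ maps $B_p$ and $B_q$ into $B_r$. It preserves products, joins and bounds, and hence complements. Now $\neg y\cong f^{-1}c'$ and $gf^{-1}\in G_r$, so
\[
x\to y=\neg(x\cdot\neg y)\cong\neg\big(gf^{-1}\cdot rb\cdot(rc)'\big)\cong g^{-1}f\cdot(rb\to rc).
\]
The group factors cancel in $x\bic y$, which leaves $x\bic y\cong rb\bic rc$. In the same way $x\bic\neg y\cong rb\bic(rc)'$. These two elements of the Boolean algebra $B_r$ are complements, and \eqref{reg} follows.

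Under (a), $\neg x=g^{-1}h_p^{-1}b'$, so $x\bic\neg x=b\bic b'=zp$. Thus (AT) holds in $\m A$ iff $p\leq\neg z$ for every $p$, which is (d). Also (AT) implies (AT$'$), since $\neg x\cnxp x\leq x\cnxp\neg x$ in $\m A$. Finally, if $\m A$ is involutive, then (c) is trivial and (b) follows from Lemma~\ref{lem:structure}(2).
\end{proof}

\begin{example}
Order $E=\Z\times\{0,1\}$ lexicographically, and put $(m,i)(n,j)=(m+n,\max(i,j))$. (This is one of the chains described in \cite{Jenei}.) Then $(m,i)\to(n,j)$ is $(n-m,j)$ if $i\leq j$, and $(n-m-1,1)$ otherwise. Two elements are equivalent iff their second coordinates agree.

With $0_E=(1,0)$ the algebra is involutive and satisfies (a) and (d). It has two positive idempotents, so the decomposition can have more than one block.

With $0_E=(0,1)$ we have $\neg(m,i)=(-m,1)$. Every $x\cnxp y$ has second coordinate $1$, and $x\cnxp\neg x=0_E$. So $\cnxp$ is proto-connexive. It is not symmetric, since $1\cnxp\dm1=(0,1)$ and $\dm1\cnxp1=(-1,1)$. However, $\dm(\dm1\to1)=(-1,1)<1$, so $\dm$ does not preserve $\to$. Thus the theses for $\cnxp$ do not imply the Glivenko identity $1\leq\dm(\dm x\to x)$.
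\end{example}

\subsection{The integers as the only obstruction}
It was observed in \cite{FS} that $\cnxp$ is proto-connexive on $\Z(0)$, although $\Z(0)\notin\GB{\FLe}$. We show that every other exception generates this one.

\begin{theorem}\label{thm:Z}
Let $\m A$ be an \FLeA-algebra satisfying \emph{(BT)} or \emph{(BT$'$)} for $\cnxp$. Then either $\m A\in\GB{\FLe}$, or $\Z(0)$ is a homomorphic image of a subalgebra of $\m A^{\mathbb N}$.
\end{theorem}
\begin{proof}
If $\dm1$ is the greatest element, Lemmas~\ref{lem:base} and~\ref{lem:hom} give the first alternative. So let $w\not\leq\dm1$. By Theorem~\ref{thm:prod}, $\m R=\dm\m A$ is locally Boolean. The groups $G_p$, and powers of their elements, will be taken in $\m R$. Extend the operation ${}^*$ of $\m R$ to $A$ by $x^*:=x\to\dm1$. Then $\gamma(x):=x^{**}$ is a nucleus on $\m A$, and it fixes each $G_p$ pointwise by Lemma~\ref{lem:structure}(3).

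Put $c=\dm1\to1$ and $W=1\vee w\vee0\vee0^*\vee c^*$. By (L1), $W^*\in G_p$ for some $p$, and also $p^*\in G_p$. Let $g=\dm(W^*p^*)\in G_p$ and $f=g^{-1}$. Then $g\leq W^*\leq\dm1\leq p$. We have $g\neq p$, since $wg\leq\dm1$ while $w\not\leq\dm1$. So the powers $f^j$, $j\in\Z$, are strictly increasing. From $W^*\leq0^{**}$ and $0\leq W\leq g\to p=f$ we get
\begin{equation}\label{const}
f^{-1}\leq\gamma(0)\leq f,\qquad f^{-1}\leq\gamma(1)\leq f .
\end{equation}
Since $W^*\leq\gamma(c)$ and $cp^*p\leq1$, we have $f^{-1}\leq\gamma(cp^*)\leq\gamma(p\to1)$. If $x\leq f^j$, then $f^{-j}(p\to1)\leq x\to1$. Hence
\begin{equation}\label{inv}
x\leq f^j\quad\text{implies}\quad f^{-j-1}\leq\gamma(x\to1).
\end{equation}

Say that $s\in A^{\mathbb N}$ has \emph{slope} $n\in\Z$ if, for some $M$,
\[
f^{ni-M}\leq\gamma(s_i)\leq f^{ni+M}\qquad\text{for all }i\in\mathbb N .
\]
A sequence has at most one slope, and $(f^{ni})_i$ has slope $n$. Both constants have slope zero by \eqref{const}. Let $s$ and $t$ have slopes $n$ and $m$. As $\gamma$ is a nucleus, $st$ has slope $n+m$ and $s\vee t$ has slope $\max(n,m)$. For the other two operations we use
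\begin{gather*}
(s\to1)\,t\ \leq\ s\to t\ \leq\ \gamma(s)\to\gamma(t),\\
st\,((s\vee t)\to1)\ \leq\ s\wedge t\ \leq\ \gamma(s)\wedge\gamma(t).
\end{gather*}
Apply $\gamma$, using \eqref{inv} on the left and $f^a\to f^b=f^{b-a}$ on the right. This shows that $s\to t$ has slope $m-n$, and that $s\wedge t$ has slope $n+m-\max(n,m)=\min(n,m)$. So the sequences that have a slope form a subalgebra, and the slope is a homomorphism from it onto $\Z(0)$.
\end{proof}

\section{Returning to the logics}\label{sec:logic}

\subsection{The main results}
Axiomatic extensions $\Lg$ of $\m{FL}$ correspond dually to varieties $\V(\Lg)$ of FL-algebras, and $\Lg$ proves $\varphi$ iff $\V(\Lg)\models1\leq\varphi$ \cite{GJKO}. Say that $\Lg$ is a \emph{Glivenko logic} if $\V(\Lg)\subseteq\GB{\FL}$. \emph{Abelian logic} is the logic of $\Z(0)$. Lemma~\ref{lem:hom}, Theorems~\ref{thm:meet} and~\ref{thm:Z}, and Corollary~\ref{cor:sym} now give the following.

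\begin{theorem}
Let $\Lg$ be an axiomatic extension of $\m{FL}$.
\begin{enumerate}
\item $\Lg$ proves a given Boethius thesis for a given meet $\ld$-arrow iff $\V(\Lg)\subseteq\GL$. In that case the arrow is connexive in $\Lg$, unless $\Lg$ contains classical logic. The same holds for $/$ and $\GR$.
\item $\Lg$ is a Glivenko logic iff it proves a Boethius thesis for some meet $\ld$-arrow and one for some meet $/$-arrow.
\item If $\Lg$ has exchange, then $\Lg$ is a Glivenko logic iff it proves a Boethius thesis for $\cnxp$ and is not contained in Abelian logic.
\end{enumerate}
\end{theorem}

By (3), in the presence of exchange the axiom $\varphi\to\neg\neg1$ used in \cite{FS} may be replaced by any formula that fails in $\Z(0)$. Contraction and mingle are examples.

\subsection{Cut-free calculi}
Let $S$ be one of $\emptyset$, $\mathsf e$, $\mathsf{ei}$, $\mathsf{ew}$. Let $\mathtt{FL}_S$ be the corresponding sequent calculus of \cite{GJKO}, with sequents $\Gamma\seq\Pi$, where $\Pi$ has at most one formula. Fix a cut-free classical calculus with sequents $\Gamma\triangleright\Delta$, in which $\cdot$ has the rules of conjunction, both residuals have those of implication, and $0,1$ are falsum and verum. The calculus $\mathtt G_S$ consists of these classical rules, the rules of $\mathtt{FL}_S$ other than cut, and one rule joining the two, whose succedents are empty:
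\[
\frac{\Gamma\triangleright}{\Gamma\seq}\ (\mathrm{gl})
\]
It has the subformula property. The idea of consulting a stronger logic in one rule comes from the calculus for integrally closed residuated lattices in \cite{GLM}.

\begin{theorem}
A sequent $\Gamma\seq\Pi$ is derivable in $\mathtt G_S$ iff it is valid in $\GB{\FL_S}$. The set of theorems of the logic of $\GB{\FL_S}$ is PSPACE-complete.
\end{theorem}
\begin{proof}
First, $\GB{\FL}$ is axiomatized by the inequalities $u\leq0$ with $u$ classically unsatisfiable. Indeed, these follow from $\rn u\approx\rn0$. Conversely, if $\BA\models s\approx t$, they include $s\cdot\rn t\leq0$ and $t\cdot\rn s\leq0$, which give $\rn s\approx\rn t$. So $\mathtt G_S$ is sound. In particular, derivable sequents are classically valid.

Cut is admissible for $\seq$-sequents. The usual proof for $\mathtt{FL}_S$ \cite[Ch.~4]{GJKO} removes a topmost cut, with premises $\Gamma\seq\varphi$ and $\Sigma,\varphi,\Sigma'\seq\Pi$, by cases on their last rules. The first premise cannot end with (gl). If the second does, then $\Pi$ is empty and $\Sigma,\varphi,\Sigma'$ is classically unsatisfiable. Then so is $\Sigma,\Gamma,\Sigma'$, and the conclusion follows by (gl). The other cases are unchanged. Consequently, formulas modulo interderivability form an algebra in $\FL_S$ satisfying all the inequalities $u\leq0$ above. This gives completeness.

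Treat antecedents as multisets when exchange is present. Each premise of a rule of $\mathtt{FL}_S$ other than cut is then shorter than its conclusion, and (gl) is a test of classical unsatisfiability. So proof search runs in polynomial space. The empty sequent is not derivable, so a derivation of $\seq\varphi\vee\psi$ must end with a right rule for $\vee$. Thus the logic has the disjunction property. Hor\v{c}\'ik and Terui \cite{HT} proved that every consistent substructural logic with this property is PSPACE-hard.
\end{proof}

The cases $S=\mathsf e,\mathsf{ei},\mathsf{ew}$ provide the calculi asked for in \cite[\S5]{FS}.

\section{Conclusion and future research}\label{sec:end}
For meet arrows, the Boethius theses are now characterized on all FL-algebras and under every reading. For the product arrow they are characterized on all \FLeA-algebras. We have not removed commutativity and boundedness at the same time for the product arrow, and two questions remain.
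\begin{itemize}
\item Suppose that a variety of FL-algebras satisfies (BT) for $(x\ld y)(y\ld\rho x)$ and omits $\Z(0)$. Must it lie in $\GL$? Theorem~\ref{thm:Z} and Proposition~\ref{prop:top} give a positive answer for commutative varieties, and for varieties generated by cyclic algebras with a greatest element.
\item Is the equational theory of $\GL$ decidable? The rule (gl) is not sound for $\GL$, by Example~\ref{ex:four}.
\end{itemize}

\end{document}
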